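# Error Exponents of Local Quantum Hypothesis Testing with Two-Way Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrimination of two full-rank quantum states when each of $n$ copies is held by a different laboratory and only classical messages may be exchanged. The optimal error exponent was known when each copy is measured once. We determine it for unrestricted interaction, and for every fixed number of visits per copy, by treating the test as a game against an attacker who chooses the distribution of the outcomes. The answer is an envelope that involves a single copy. It lies strictly below the quantum Chernoff exponent whenever the states do not commute, and the two can differ by a factor arbitrarily close to two. Revisiting copies can improve the exponent, and no fixed number of visits is optimal for all pairs of qubit states.

## 1 Introduction

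Telling two quantum states apart from repeated preparations is a basic task in sensing, communication and device certification. The best test acts coherently on all the copies at once. Such a test is unavailable when the copies are far apart or cannot be made to interact. One is then limited to local operations and classical communication (LOCC).

Local tests come in two forms. In a *one-way* test each copy is measured once, with a measurement that may depend on earlier outcomes. In a *two-way* test a copy may be measured weakly, stored, and measured again after the other laboratories have reported. Hayashi [11] found the error exponents of one-way tests. To our knowledge, the exponent of two-way tests has remained open. It was not known whether it can exceed the one-way exponent, and its separation from the collective exponent rested on numerical evidence [7].

Our approach to this problem resembles the method that Yasodharan and Loiseau [17] used for classical adversarial testing. There an attacker chooses the data distribution at a cost, and the optimal strategies are never computed. The exponent is squeezed between two explicit deviations, one for each player, and a concentration property makes the bounds meet. We introduce such an attacker as a proof device. Our contributions are the following.

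1. We determine the optimal LOCC error up to a factor $e^{O(\sqrt n)}$, uniformly in the number of rounds and in the priors. This gives single-copy formulas for the Chernoff exponent and for the trade-off between the two errors.
2. We show that, for full-rank states, LOCC attains the quantum Chernoff exponent only if the states commute.
3. We show that LOCC may need arbitrarily close to twice as many copies as a collective test. This is the largest possible loss.
4. We exhibit a family of qubit pairs for which $j$ visits per copy fall short of the two-way exponent, for any given $j$.

The main difficulty is that a protocol may interleave arbitrarily many weak measurements on different copies. An argument that loses even a constant factor per round gives nothing.

### 1.1 Related Work

The collective exponent was found by Audenaert et al. [2] and by Nussbaum and Szkoła [15]. For pure states, one-way tests attain the collective error exactly [1].

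For mixed states, the closest works are [11] and [7]. Hayashi [11] proved that one-way adaptation does not improve on repeating the best single-copy measurement. For full-rank states, this is the case $j=1$ of our formulas. Calsamiglia et al. [7] bounded the LOCC error for qubits through semidefinite relaxations. Their computations indicated that a gap to the collective rate persists asymptotically and can reach a factor of two. We prove both statements. Higgins et al. [13] optimized one-way tests numerically. In the Stein regime, where only one error decays exponentially, separable tests are known to give no advantage over repeated single-copy measurements [12, Chapter 3].

Brandão et al. [5] also relate restricted measurements to adversarial testing. Their LOCC constraint divides each copy between parties, whereas ours separates the copies from one another. Chitambar [8] found an entanglement transformation that needs unboundedly many rounds.

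Separately convex envelopes are a known tool for long conversations. They appear in the work of Aumann and Hart [4], Ma and Ishwar [14], and Braverman et al. [6], whose analysis of the AND function also shows a gain from unboundedly many rounds. In our problem one of the two variables is the Chernoff parameter, and the essential point is that the envelope factorizes over copies.

## 2 Basic Setup and Hypothesis Testing Background

Let $\rho$ and $\sigma$ be density matrices on $\mathbb C^d$. We test
$$H_0:\ \rho^{\otimes n}\qquad\text{versus}\qquad H_1:\ \sigma^{\otimes n}.$$
Write $\alpha$ and $\beta$ for the error probabilities under $H_0$ and $H_1$. In the Bayesian framework one minimizes $\beta+\gamma\alpha$, where $\gamma>0$ is the ratio of the priors. Logarithms are natural.

With arbitrary measurements and fixed $\gamma$, the minimum decays with exponent [2, 15]
$$C_Q=-\log\min_{0\le s\le1}\operatorname{Tr}\rho^s\sigma^{1-s}.$$
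In Section 5 we use two facts about the fidelity $F=\|\rho^{1/2}\sigma^{1/2}\|_1$. First, $F$ is the minimum of $\sum_r(\operatorname{Tr}\rho E_r\operatorname{Tr}\sigma E_r)^{1/2}$ over measurements $(E_r)$ [10]. Second, $C_Q\le-2\log F$ [3].

The main text treats the Bayesian framework. Appendix A gives the trade-off between the two errors, and Appendix B contains the proofs of the results in the main text.

## 3 Local Hypothesis Testing Game in the Bayesian Framework

### 3.1 Problem Formulation

Let $\mathcal P$ be the set of nonzero positive semidefinite $d\times d$ matrices. A *splitting* of $E\in\mathcal P$ is a finite decomposition $E=\sum_rE_r$ with $E_r\in\mathcal P$.

A *protocol* is a finite rooted tree whose nodes carry labels $(E^1,\dots,E^n)\in\mathcal P^n$. The root has label $(I,\dots,I)$. At each internal node one copy $k$ is *visited*: the children are obtained by replacing $E^k$ with the parts of a splitting of $E^k$. A node is reached under $H_0$ and $H_1$ with respective probabilities
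$$P=\prod_k\operatorname{Tr}\rho E^k,\qquad Q=\prod_k\operatorname{Tr}\sigma E^k .$$
The best decision at a leaf is the likelihood ratio test, so the error of the protocol is $\sum_{\text{leaves}}\min(\gamma P,Q)$.

For $j\in\{0,1,2,\dots,\infty\}$, let $e_n^j(\gamma)$ be the infimum of this error over protocols that visit each copy at most $j$ times along every branch. One-way tests correspond to $j=1$, and general LOCC to $j=\infty$.

The game is the following. The defender chooses a protocol. At each node the attacker chooses a distribution on the children, which induces a law $\pi$ on the leaves. The attacker receives from the defender
$$\mathbb E_\pi\log\frac{\min(\gamma P,Q)}{\pi}=-\mathbb E_\pi\Big(\log\frac{Q}{\gamma P}\Big)_+-D(\pi\|Q). \tag{3.1}$$
The attacker thus steers data from $H_1$ toward the acceptance region of $H_0$, and pays a relative entropy for doing so. By Jensen's inequality, (3.1) is at most the logarithm of the protocol's error, with equality for $\pi\propto\min(\gamma P,Q)$. The value of the game is therefore $\log e_n^j(\gamma)$.

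We use two assumptions.

**(A1)** The states $\rho$ and $\sigma$ are positive definite. We fix $M$ such that $e^{-M}\sigma\le\rho\le e^M\sigma$.

**(A2)** The states $\rho$ and $\sigma$ do not commute.

Assumption (A1) bounds the log-likelihood ratio that one copy can contribute. It covers any two states with the same support, after restriction to that support. Assumption (A2) is needed only in Theorem 4.2.

### 3.2 Model discussion

The trees above describe exactly the finite LOCC measurements. Given such a measurement, let $\Lambda_k$ be the composition of the completely positive maps applied so far by laboratory $k$, and put $E^k=\Lambda_k^\dagger(I)$. A further instrument in that laboratory splits $E^k$. Conversely, if the accumulated Kraus operator is $E^{1/2}$, the Kraus operators $E_r^{1/2}E^{-1/2}$ on the support of $E$ implement any given splitting.

Shared randomness only averages the error over protocols. The error is also continuous in the measurement, so its infimum is unchanged on the closure of the finite protocols. That closure contains the protocols with unboundedly many rounds [9].

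In [17] the attacker is part of the model, the game is nonzero-sum, and the samples are i.i.d. Our attacker is fictitious and adaptive, and our game is zero-sum. Our scheme of proof resembles that of [17], and uses none of its theorems.

## 4 Main Results

### 4.1 A Single-Copy Envelope

For $s\in[0,1]$ and $E\in\mathcal P$, let
$$f_s(E)=(\operatorname{Tr}\rho E)^s(\operatorname{Tr}\sigma E)^{1-s}.$$
Call a function $w:[0,1]\times\mathcal P\to(0,\infty)$ *admissible* if

- $w\le f$;
- $s\mapsto\log w_s(E)$ is convex for every $E$;
- $w_s(E+E')\le w_s(E)+w_s(E')$ for all $s,E,E'$.

Starting from $g^0=f$, define recursively
$$h^j_s(E)=\inf_{E=\sum_rE_r}\ \sum_rg_s^{j-1}(E_r),$$
and let $s\mapsto\log g^j_s(E)$ be the convex envelope of $s\mapsto\log h^j_s(E)$ on $[0,1]$.

**Lemma 4.1.** *Assume (A1). The functions $g^j$ and $h^j$ are positive and homogeneous of degree one in $E$, and their logarithms are $M$-Lipschitz in $s$. The sequence $g^j$ decreases to a limit $g^\infty$, which is the largest admissible function.*

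Finitely many iterations therefore bound $g^\infty$ from above, and any admissible function bounds it from below.

### 4.2 Strategies of the Two Players

We begin with a guarantee for the defender.

**Proposition 4.1.** *Assume (A1). For finite $j$, all $n\ge1$ and all $\gamma>0$,*
$$e_n^j(\gamma)\le\min_{0\le s\le1}\gamma^s\,g^j_s(I)^n .$$

The defender keeps track of the product of the envelopes of all the copies, multiplied by $\gamma^s$. At some minimizer $s$ of this product, at least one copy satisfies $g_s=h_s$. The defender visits that copy next. It is the freedom to choose the order of the visits that lets each copy be convexified separately.

The attacker assigns to each copy a target $m$ for its log-likelihood ratio. Put
$$\phi_j(E,m)=\min_{0\le s\le1}\big(\log g^j_s(E)-sm\big).$$

**Lemma 4.2.** *Assume (A1). Let $1\le j<\infty$ and $|m|\le M$, and let $E=\sum_rE_r$ be a splitting. There are a positive probability vector $(\pi_r)$ and numbers $m_r\in[-M,M]$ such that*
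$$\sum_r\pi_rm_r=m,\qquad\sum_r\pi_r\big(\phi_{j-1}(E_r,m_r)-\log\pi_r\big)\ge\phi_j(E,m).$$

When the attacker answers every visit in this way, the targets form bounded orthogonal martingales. Their sum is concentrated on the scale $M\sqrt n$, however long the protocol runs. This extends the tilting argument of [11] to copies whose later measurements are not yet known.

### 4.3 Error Exponents

The two strategies give matching bounds.

**Theorem 4.1.** *Assume (A1). For all $j\in\{1,2,\dots,\infty\}$, $n\ge1$ and $\gamma>0$,*
$$e^{-M\sqrt n}\min_{0\le s\le1}\gamma^sg^j_s(I)^n\ \le\ e_n^j(\gamma)\ \le\ \min_{0\le s\le1}\gamma^sg_s^j(I)^n .$$
*In particular, for fixed $\gamma$,*
$$\lim_{n\to\infty}-\frac1n\log e^j_n(\gamma)=C_j:=-\log\min_{0\le s\le1}g^j_s(I).$$

The LOCC Chernoff exponent is thus $C_\infty$, and $C_j\uparrow C_\infty$. Next we compare it with the collective exponent.

**Theorem 4.2.** *Assume (A1) and (A2). Then $g_s^\infty(I)>\operatorname{Tr}\rho^s\sigma^{1-s}$ for all $0<s<1$. Consequently $C_\infty<C_Q$.*

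If (A2) fails, measuring in a common eigenbasis gives $C_1=C_\infty=C_Q$. To prove the theorem, we extend $\operatorname{Tr}\rho^s\sigma^{1-s}$ to an admissible function. For an irreducible pair this function has no flat direction at $E=I$ apart from scaling, so it can be raised there and stay admissible.

## 5 Examples

We evaluate the envelope in two regimes. In the first the states are close, and interaction is useless to leading order.

**Proposition 5.1.** *Assume (A1). There are absolute constants $M_0,K>0$ such that, if $M\le M_0$,*
$$-\log F\le C_1\le C_\infty\le-\log F+KM^3 .$$
*Moreover, the supremum of $C_Q/C_\infty$ over pairs of distinct full-rank states is $2$, and it is approached by qubits.*

In the second regime the states are nearly pure and nearly orthogonal. Let $\psi_0,\psi_1\in\mathbb C^2$ be unit vectors with $\langle\psi_0|\psi_1\rangle=\varepsilon^{1/4}$, and let
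$$\rho=\frac{|\psi_0\rangle\langle\psi_0|+\varepsilon|\psi_1\rangle\langle\psi_1|}{1+\varepsilon},\qquad
\sigma=\frac{\varepsilon|\psi_0\rangle\langle\psi_0|+|\psi_1\rangle\langle\psi_1|}{1+\varepsilon}. \tag{5.1}$$

**Theorem 5.1.** *Let $c_*=\frac14+\frac{\pi}{12\sqrt3}\approx0.401$. For the states (5.1) and finite $j$,*
$$\limsup_{\varepsilon\to0}\frac{C_j}{\log(1/\varepsilon)}\le c_*-\frac1{56(j+1)}\quad(j\ge1),\qquad
\liminf_{\varepsilon\to0}\frac{C_j}{\log(1/\varepsilon)}\ge c_*-\frac1{3j}\quad(j\ge6).$$
*Hence, for every finite $j$, there are full-rank qubit states with $C_j<C_\infty$.*

Taking $j=1$ shows that two-way communication can strictly improve the Chernoff exponent. In the protocol behind the second bound, each visit is a partial filter that may rule out one of the vectors $\psi_0,\psi_1$. Which vector is targeted depends on the evidence gathered from all the copies.

## 6 Concluding Remarks

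We have determined the error exponents of LOCC tests between two full-rank states. The Chernoff exponent lies strictly below the collective one for noncommuting states, and it can lie strictly above the one-way exponent.

Our lower bound on the error uses bounded likelihood ratios, so it does not cover states with different supports. It also uses the tree structure of a protocol, which leaves the exponent of general separable measurements open. Finally, the pair in Theorem 5.1 depends on $j$. We do not know whether one fixed pair satisfies $C_j<C_\infty$ for all finite $j$.

## References

[1] A. Acín, E. Bagan, M. Baig, Ll. Masanes, R. Muñoz-Tapia. Multiple-copy two-state discrimination with individual measurements. *Phys. Rev. A* 71, 032338, 2005.

[2] K. Audenaert, J. Calsamiglia, R. Muñoz-Tapia, E. Bagan, Ll. Masanes, A. Acín, F. Verstraete. Discriminating states: the quantum Chernoff bound. *Phys. Rev. Lett.* 98, 160501, 2007.

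[3] K. Audenaert, M. Nussbaum, A. Szkoła, F. Verstraete. Asymptotic error rates in quantum hypothesis testing. *Commun. Math. Phys.* 279, 2008.

[4] R. Aumann, S. Hart. Bi-convexity and bi-martingales. *Israel J. Math.* 54, 1986.

[5] F. Brandão, A. Harrow, J. Lee, Y. Peres. Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements. *IEEE Trans. Inf. Theory* 66, 2020.

[6] M. Braverman, A. Garg, D. Pankratov, O. Weinstein. From information to exact communication. *STOC*, 2013.

[7] J. Calsamiglia, J. I. de Vicente, R. Muñoz-Tapia, E. Bagan. Local discrimination of mixed states. *Phys. Rev. Lett.* 105, 080504, 2010.

[8] E. Chitambar. Local quantum transformations requiring infinite rounds of classical communication. *Phys. Rev. Lett.* 107, 190502, 2011.

[9] E. Chitambar, D. Leung, L. Mančinska, M. Ozols, A. Winter. Everything you always wanted to know about LOCC (but were afraid to ask). *Commun. Math. Phys.* 328, 2014.

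[10] C. Fuchs, C. Caves. Mathematical techniques for quantum communication theory. *Open Syst. Inf. Dyn.* 3, 1995.

[11] M. Hayashi. Discrimination of two channels by adaptive methods and its application to quantum system. *IEEE Trans. Inf. Theory* 55, 2009.

[12] M. Hayashi. *Quantum Information: An Introduction.* Springer, 2006.

[13] B. Higgins, A. Doherty, S. Bartlett, G. Pryde, H. Wiseman. Multiple-copy state discrimination: thinking globally, acting locally. *Phys. Rev. A* 83, 052314, 2011.

[14] N. Ma, P. Ishwar. The infinite-message limit of two-terminal interactive source coding. *IEEE Trans. Inf. Theory* 59, 2013.

[15] M. Nussbaum, A. Szkoła. The Chernoff lower bound for symmetric quantum hypothesis testing. *Ann. Statist.* 37, 2009.

[16] W. Pusz, S. L. Woronowicz. Form convex functions and the WYDL and other inequalities. *Lett. Math. Phys.* 2, 1978.

[17] S. Yasodharan, P. Loiseau. Nonzero-sum adversarial hypothesis testing games. *NeurIPS*, 2019. arXiv:1909.13031.

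## A Local Hypothesis Testing Game: Hoeffding Formulation

Call a pair $(A,B)$ of positive numbers *$j$-achievable* if there are protocols with at most $j$ visits per copy such that $\alpha\le e^{-nA+o(n)}$ and $\beta\le e^{-nB+o(n)}$.

**Theorem A.1.** *Assume (A1), and let $1\le j\le\infty$. The pair $(A,B)$ is $j$-achievable if and only if*
$$sA+(1-s)B\le-\log g^j_s(I)\quad\text{for some }s\in[0,1].$$

*Proof.* The pair is $j$-achievable exactly when the infimum of $e^{nA}\alpha+e^{nB}\beta$ is at most $e^{o(n)}$. That infimum equals $e^{nB}e_n^j(e^{n(A-B)})$. By Theorem 4.1, its logarithm is within $M\sqrt n$ of
$$n\min_s\big(sA+(1-s)B+\log g_s^j(I)\big).\qquad\square$$

## B Proofs

We use the following elementary fact. The convex envelope of a continuous function on $[0,1]$ is continuous. It agrees with the function on a closed set containing $0$ and $1$, called the *contact set*, and it is affine on each complementary interval.

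### B.1 Proof of Lemma 4.1

By (A1), $\log f_s(E)$ is affine in $s$ with slope in $[-M,M]$. Also $f_s(E)\ge e^{-M}\operatorname{Tr}\sigma E$. This lower bound is additive in $E$ and constant in $s$, so it survives both steps of the recursion. Homogeneity is clearly preserved.

Having an $M$-Lipschitz logarithm is preserved by sums and infima. It is preserved by the convex envelope too, because the envelope interpolates linearly between contact points.

The trivial splitting gives $g^j\le h^j\le g^{j-1}$. The limit $g^\infty$ is positive, log-convex in $s$ and at most $f$. Letting $j\to\infty$ in
$$g^{j+1}_s(E+E')\le g^j_s(E)+g^j_s(E')$$
shows that it is admissible.

Finally, let $w$ be admissible, with $w\le g^{j-1}$. Subadditivity gives $w\le h^j$, and log-convexity then gives $w\le g^j$. By induction, $w\le g^\infty$. $\square$

### B.2 Proof of Proposition 4.1

Fix $\gamma$. For budgets $\mathbf j=(j_1,\dots,j_n)$ and $\mathbf E\in\mathcal P^n$, let $e(\mathbf j,\mathbf E)$ be the infimum of $\sum_{\text{leaves}}\min(\gamma P,Q)$ over trees with root label $\mathbf E$ that visit copy $k$ at most $j_k$ times on each branch. Put
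$$U(s)=s\log\gamma+\sum_k\log g_s^{j_k}(E^k).$$
We prove $\log e(\mathbf j,\mathbf E)\le\min_sU(s)$ by induction on $\sum_kj_k$. If all budgets vanish, this is the inequality $\min(\gamma P,Q)\le(\gamma P)^sQ^{1-s}$.

Otherwise let $Z$ be the union, over those $k$ with $j_k\ge1$, of the contact sets
$$\{s:\ g^{j_k}_s(E^k)=h_s^{j_k}(E^k)\}.$$
The set $Z$ is closed and contains $0$ and $1$. Every term of $U$ is affine on each complementary interval, including the terms with $j_k=0$. Hence $U$ has a minimizer $s\in Z$. Choose $k$ with $j_k\ge1$ whose contact set contains $s$.

Let the defender first split $E^k=\sum_rE_r$. The induction hypothesis at each child, evaluated at this $s$, gives
$$e(\mathbf j,\mathbf E)\le\gamma^s\Big(\sum_rg_s^{j_k-1}(E_r)\Big)\prod_{l\ne k}g_s^{j_l}(E^l).$$
The infimum of the sum over splittings is $h_s^{j_k}(E^k)=g_s^{j_k}(E^k)$. Therefore $e(\mathbf j,\mathbf E)\le e^{U(s)}$. $\square$

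### B.3 Proof of Lemma 4.2

Let $u_r(s)=\log g_s^{j-1}(E_r)$. Extend it continuously to $\mathbb R$, with slope $-M$ for $s<0$ and slope $M$ for $s>1$. By Lemma 4.1, $u_r$ is convex and $M$-Lipschitz.

The function $u=\log\sum_re^{u_r}$ is convex and has the same slopes outside $[0,1]$. So $u(s)-sm$ attains its minimum over $\mathbb R$ at some $s_*\in[0,1]$.

Set $\pi_r=e^{u_r(s_*)-u(s_*)}$. The one-sided derivatives of $u$ at $s_*$ are the $\pi$-averages of those of the $u_r$, and $m$ lies between them. We can therefore choose subgradients $m_r\in\partial u_r(s_*)\subseteq[-M,M]$ with $\sum_r\pi_rm_r=m$.

Since $m_r$ is a subgradient, $\phi_{j-1}(E_r,m_r)=u_r(s_*)-s_*m_r$. Consequently
$$\sum_r\pi_r\big(\phi_{j-1}(E_r,m_r)-\log\pi_r\big)=u(s_*)-s_*m\ge\log g^j_{s_*}(E)-s_*m\ge\phi_j(E,m).\qquad\square$$

### B.4 Proof of Theorem 4.1

First let $j$ be finite. The upper bound is Proposition 4.1. For the lower bound, write $\gamma=e^{-nm}$.

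If $m>M$, then $\gamma P\le Q$ at every leaf, so every protocol has error $\gamma$. If $m<-M$, every protocol has error $1$. The bound follows in these cases by taking $s=1$ and $s=0$, respectively.

Assume now that $|m|\le M$, and fix a protocol. Give each copy the initial target $m^k=m$ and budget $j_k=j$. When copy $k$ is visited, the attacker applies Lemma 4.2 to $(j_k,E^k,m^k)$ and selects child $r$ with probability $\pi_r$. The target $m^k$ becomes $m_r$, and $j_k$ decreases by one.

Let $\pi(v)$ be the probability of reaching node $v$. By the lemma,
$$\sum_k\phi_{j_k}(E^k,m^k)-\log\pi(v)$$
is a submartingale along the random path. At the final leaf we therefore have
$$\mathbb E_\pi\Big[\sum_k\phi_{j_k}(E^k,m^k)-\log\pi\Big]\ge n\,\phi_j(I,m). \tag{B.1}$$

Each $m^k$ is a martingale with values in $[-M,M]$. Only one of them changes at each step, so their final values are uncorrelated. Hence the final value of $S=\sum_k(m^k-m)$ satisfies
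$$\mathbb E_\pi|S|\le(\mathbb E_\pi S^2)^{1/2}\le M\sqrt n. \tag{B.2}$$

Taking $s=0$ and $s=1$ in the definition of $\phi$, and using $g^{j_k}\le f$, we get at every leaf
$$\sum_k\phi_{j_k}(E^k,m^k)\le\min\big(\log Q,\ \log(\gamma P)-S\big)\le\log\min(\gamma P,Q)+|S| .$$
By (B.1) and (B.2), the attacker's payoff (3.1) is at least $n\phi_j(I,m)-M\sqrt n$. This payoff is at most the logarithm of the protocol's error. Since $e^{n\phi_j(I,m)}=\min_s\gamma^sg_s^j(I)^n$, the lower bound follows.

Every protocol is finite, so $e^\infty_n=\inf_je_n^j$. Also $g^\infty=\inf_jg^j$. Taking the infimum over finite $j$ in both bounds proves the case $j=\infty$. $\square$

### B.5 Proof of Theorem 4.2

Fix $s_0\in(0,1)$. By Lemma 4.1, it suffices to find an admissible $w$ with $w_{s_0}(I)>\operatorname{Tr}\rho^{s_0}\sigma^{1-s_0}$. Steps 1 to 3 apply to positive definite $\rho,\sigma$ of any trace.

*Step 1: an admissible function.* Put $A=E^{1/2}\rho E^{1/2}$ and $B=E^{1/2}\sigma E^{1/2}$, and define
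$$T_s(E)=\operatorname{Tr}A^sB^{1-s},$$
with powers taken on the support of $E$. In terms of the eigenvalues and eigenvectors of $A$ and $B$,
$$T_s(E)=\sum_{i,l}a_i^sb_l^{1-s}|\langle u_i|v_l\rangle|^2. \tag{B.3}$$
So $T$ is log-convex in $s$. It equals $f$ at $s=0$ and $s=1$, and hence $T\le f$.

To prove subadditivity we use a variational formula in the manner of [16]. Let $E>0$ and $0<s<1$. Insert into (B.3) the identity
$$a^sb^{1-s}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^{-s}\,dt}{a^{-1}+tb^{-1}} .$$
Completing the square in each matrix entry $\langle u_i|Z|v_l\rangle$ shows that
$$\sum_{i,l}\frac{|\langle u_i|v_l\rangle|^2}{a_i^{-1}+tb_l^{-1}}=\max_Z\big(2\operatorname{Re}\operatorname{Tr}Z-\operatorname{Tr}Z^\dagger A^{-1}Z-t\operatorname{Tr}ZB^{-1}Z^\dagger\big).$$
Substituting $Z=E^{1/2}YE^{1/2}$ gives
$$T_s(E)=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-s}\max_Y\operatorname{Tr}E\big(Y+Y^\dagger-Y^\dagger\rho^{-1}Y-tY\sigma^{-1}Y^\dagger\big)\,dt. \tag{B.4}$$
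The maximizer is unique and is characterized by
$$\rho^{-1}YE+tEY\sigma^{-1}=E. \tag{B.5}$$
A maximum of linear functions of $E$ is subadditive. So $T_s$ is subadditive on positive definite matrices, and on $\mathcal P$ by continuity. For $s\in\{0,1\}$ it is linear. Thus $T$ is admissible.

*Step 2: no flat directions.* In this step and the next, suppose that $d\ge2$ and that only scalar matrices commute with both $\rho$ and $\sigma$.

Let $Y_t$ solve (B.5) for $E=I$. Let $\ell(E)$ be the linear functional obtained from (B.4) at $s=s_0$ by using $Y=Y_t$ in place of the maximum. The integral converges because $\|Y_t\|=O(1/(1+t))$. We have $\ell\le T_{s_0}$, with equality at $I$. We claim that equality at some $E>0$ forces $E$ to be scalar.

If equality holds, $Y_t$ solves (B.5) for this $E$ for almost every $t$, and then for every $t>0$ by continuity. Put $X_t=\rho^{-1}Y_t$. The equation at $I$ reads $tY_t\sigma^{-1}=I-X_t$, so the equation at $E$ reads $X_tE=EX_t$.

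Moreover $X_t+t\rho X_t\sigma^{-1}=I$, so $X_t=\sum_{k\ge0}(-t)^k\rho^k\sigma^{-k}$ for small $t$. Thus $E$ commutes with every $\rho^k\sigma^{-k}$, that is,
$$\rho^{-k}E\rho^k=\sigma^{-k}E\sigma^k\qquad(k\ge0).$$
Both conjugation maps are diagonalizable with positive eigenvalues. Comparing the coefficients of $\mu^k$ on the two sides, we obtain a finite decomposition $E=\sum_{\mu>0}E_\mu$ with
$$\rho^{-1}E_\mu\rho=\sigma^{-1}E_\mu\sigma=\mu E_\mu .$$
Each $E_\mu^\dagger E_\mu$ commutes with $\rho$ and $\sigma$, and is therefore scalar. For $\mu\ne1$, taking determinants shows that $E_\mu$ is singular, so $E_\mu=0$. Hence $E$ commutes with $\rho$ and $\sigma$, which proves the claim.

*Step 3: raising $T$.* Let $D=\{E=E^\dagger:\operatorname{Tr}E=d,\ \|E-I\|\le\frac12\}$, with relative boundary $\partial D$.

By (B.3), $\partial_s^2\log T_s(E)$ is a variance of $\log(a_i/b_l)$. It vanishes only if $A$ is proportional to $B$, which is impossible for $E\in D$. It is therefore bounded below by a positive constant on $[0,1]\times D$. In particular, $T<f$ on $(0,1)\times D$.

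Consider the compact set $\Gamma=([0,1]\times\partial D)\cup(\{0,1\}\times D)$. By Step 2, $T-\ell>0$ at the points of $\Gamma$ with $s=s_0$. We can thus choose $K$ large, and then $c>0$ small, so that
$$b_s(E):=\ell(E)+c-K(s-s_0)^2<T_s(E)\quad\text{on }\Gamma .$$
The set $\{b\ge T\}$ is then a compact subset of $(0,1)\times(D\setminus\partial D)$.

For small $\tau>0$, the function $v=(1-\tau)T+\tau b$ on $[0,1]\times D$ is positive, log-convex in $s$ and at most $f$. It is also convex in $E$.

On matrices of trace $d$, put $w=\max(T,v)$ for $E\in D$ and $w=T$ otherwise. Since $w=T$ near $\partial D$, the function $w_s$ is locally convex on this convex set, and hence convex. Its homogeneous extension to $\mathcal P$ is therefore subadditive. It is also log-convex in $s$ and at most $f$. So $w$ is admissible, and $w_{s_0}(I)=T_{s_0}(I)+\tau c$.

*Step 4: the general case.* Decompose $\mathbb C^d$ orthogonally into minimal subspaces invariant under $\rho$ and $\sigma$, with projections $\Pi_i$. By (A2), some block has dimension at least two, and by Schur's lemma Step 3 applies to it.

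Let $w^i$ be the function from Step 3 on that block, and the function $T$ of the restricted pair on each other block. Set $w^i_s(0)=0$ and
$$w_s(E)=\sum_iw^i_s(\Pi_iE\Pi_i).$$
This function is positive, subadditive and log-convex in $s$. By Hölder's inequality it is at most $f$. It satisfies $w_{s_0}(I)>\operatorname{Tr}\rho^{s_0}\sigma^{1-s_0}$, as required.

Finally, $g^\infty_s(I)=1>e^{-C_Q}$ for $s\in\{0,1\}$. So the continuous function $g^\infty_s(I)$ exceeds $e^{-C_Q}$ on all of $[0,1]$, and $C_\infty<C_Q$. $\square$

### B.6 Proof of Proposition 5.1

By [10], $g^1_{1/2}(I)\le h^1_{1/2}(I)=F$. This gives $C_1\ge-\log F$ for every $M$.

For the upper bound, write $a=\operatorname{Tr}\rho E$ and $b=\operatorname{Tr}\sigma E$, and define
$$H(E)=\sup_{E=\sum_rE_r}\sum_r\Big(\sqrt{\operatorname{Tr}\rho E_r}-\sqrt{\operatorname{Tr}\sigma E_r}\Big)^2,\qquad v_s(E)=sa+(1-s)b-2s(1-s)H(E).$$
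The function $H$ is superadditive, so $v_s$ is subadditive.

By homogeneity, take $b=1$ and $a=e^u$ with $|u|\le M$. Then
$$(e^{u/2}-1)^2\le H\le(e^{M/2}-1)^2 .$$
For small $M$, with absolute implied constants and derivatives in $s$,
$$v=1+O(M),\qquad v'=u+O(M^2),\qquad u^2-O(M^3)\le v''=4H=O(M^2).$$
It follows that $(\log v)''\ge-O(M^3)$. Also
$$v_s\le1+su+\tfrac12s^2u^2+O(M^3)=f_s+O(M^3).$$
So $v_s\exp\big(K'M^3(s^2-2)\big)$ is admissible for a suitable absolute constant $K'$. Since $H(I)=2-2F$, we have $v_s(I)\ge F$ for all $s$. Lemma 4.1 now gives $C_\infty\le-\log F+2K'M^3$.

For the last assertion, every pair satisfies $C_Q\le-2\log F\le2C_\infty$. Take $\rho=\operatorname{diag}(\lambda_1,\lambda_2)$ with $\lambda_1>\lambda_2>0$, and let $\sigma$ be its conjugate by the real rotation through an angle $\theta$. Direct computation gives
$$F^2=1-(\lambda_1-\lambda_2)^2\sin^2\theta,\qquad e^{-C_Q}=1-(\sqrt{\lambda_1}-\sqrt{\lambda_2})^2\sin^2\theta .$$
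For fixed $\lambda_1,\lambda_2$ we may take $M=O(\theta)$. Hence $C_Q/C_\infty\to2/(\sqrt{\lambda_1}+\sqrt{\lambda_2})^2$ as $\theta\to0$. This limit tends to $2$ as $\lambda_2\to0$. $\square$

### B.7 Proof of Theorem 5.1

*Step 1: coordinates.* Put $L=\log(1/\varepsilon)$. We drop the denominators in (5.1), which changes each $C_j$ by $\log(1+\varepsilon)$. Identify $E$ with
$$(x,y,z)=\big(\langle\psi_0|E|\psi_0\rangle,\ \langle\psi_1|E|\psi_1\rangle,\ \langle\psi_0|E|\psi_1\rangle\big).$$
This identification is linear, and it maps the positive semidefinite cone bijectively onto $\{x,y\ge0,\ |z|^2\le xy\}$. We have $I=(1,1,\varepsilon^{1/4})$ and
$$f_s=(x+\varepsilon y)^s(\varepsilon x+y)^{1-s}.$$

For $z\neq0$, write $x=|z|\varepsilon^{-\xi}$ and $y=|z|\varepsilon^{-\eta}$, so that $\xi+\eta\ge0$. We only use points with $\xi,\eta\le1/3$. A parameter $s$ and a value $|z|\varepsilon^V$ will be encoded by the point
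$$(p,q)=(1-s-V,\ s-V)$$
of the strip $|p-q|\le1$.

The bounds $f_s\ge\varepsilon^{1-s}x$ and $f_s\ge\varepsilon^sy$ are linear in $E$ and log-affine in $s$, so they hold for every $h^i$ and $g^i$. The values of these functions therefore satisfy
$$p\ge\xi,\qquad q\ge\eta. \tag{B.6}$$
Since $|\xi-\eta|\le1$, we also have
$$|z|\varepsilon^{V_0}\le f_s\le2|z|\varepsilon^{V_0},\qquad V_0=-s\xi-(1-s)\eta. \tag{B.7}$$
As $s$ runs over $[0,1]$, the point encoding $(s,V_0)$ runs over the segment from $(1+\eta,\eta)$ to $(\xi,1+\xi)$.

*Step 2: a comparison function.* For $|t|<1/2$, let $\chi(t)=\frac12\big(\arcsin2t-\sqrt{1-4t^2}\big)$. Then
$$\chi'(t)=\sqrt{\frac{1+2t}{1-2t}},\qquad\chi''(t)=\frac2{(1-2t)^{3/2}(1+2t)^{1/2}} .$$
We have $\chi''\ge1$ everywhere, and $\chi''\le5$ on $[-\frac14,\frac14]$. Define
$$N_{\xi,\eta}(p,q)=\chi(\xi)+\chi'(\xi)(p-\xi)+\chi(\eta)+\chi'(\eta)(q-\eta).$$
This function is affine in $(s,V)$ and strictly decreasing in $V$. Differentiating in $\xi$ and $\eta$ gives
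$$N_{\xi,\eta}(p,q)-N_{\xi',\eta'}(p,q)=\int_{\xi'}^\xi\chi''(t)(p-t)\,dt+\int_{\eta'}^\eta\chi''(t)(q-t)\,dt. \tag{B.8}$$
Substitution shows that $N_{-\eta,\eta}(1+\eta,\eta)=0$. By (B.8) and symmetry,
$$N_{\xi,\eta}(1+\eta,\eta)\ge\frac{\xi+\eta}3,\qquad N_{\xi,\eta}(\xi,1+\xi)\ge\frac{\xi+\eta}3, \tag{B.9}$$
and both left-hand sides vanish when $\xi+\eta=0$.

At $E=I$ we have $\xi=\eta=\frac14$, and
$$N_{1/4,1/4}(p,q)=\frac\pi6-2\sqrt3\,V. \tag{B.10}$$

*Step 3: the upper bound on $C_j$.* Fix $j$, put $\omega=(\log4)/L$, and take $\varepsilon$ so small that $j\omega\le1/12$. Implied constants in this step depend only on $j$.

We prove the following by induction on $i=0,\dots,j$. If $z\ne0$, $\xi,\eta\le\frac14+(j-i)\omega$ and $g^i_s(E)=|z|\varepsilon^V$, then
$$N_{\xi,\eta}(p,q)\ge\frac{(\xi+\eta)^2}{4(i+1)}-O(\omega). \tag{B.11}$$
For $i=0$ this follows from $V\le V_0$ and (B.9), because $\xi+\eta\le2/3$.

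Let $i\ge1$. Inequality (B.11) bounds $\log g^i_s(E)$ from below by an affine function of $s$. It therefore suffices to prove it for $h^i$. Write $h_s^i(E)=|z|\varepsilon^V$. Then (B.6) holds, and $p,q=O(1)$ because $h^i\le f$.

Choose a splitting with $\sum_rg_s^{i-1}(E_r)\le2|z|\varepsilon^V$. We have $\sum_r|z_r|\ge|z|$. The parts with $x_r>4|z_r|x/|z|$ contribute at most $|z|/4$ to this sum, and the same holds with $y$ in place of $x$. The remaining parts contribute at least $|z|/2$. One of them therefore has $z_r\ne0$ and
$$\xi_r\le\xi+\omega,\qquad\eta_r\le\eta+\omega,\qquad g^{i-1}_s(E_r)\le4|z_r|\varepsilon^V .$$
The induction hypothesis for this part gives
$$N_{\xi_r,\eta_r}(p,q)\ge\frac{(\xi_r+\eta_r)^2}{4i}-O(\omega).$$

Now apply (B.8) with $(\xi',\eta')=(\xi_r,\eta_r)$. If $\xi_r\le\xi$, the first integral is at least $\frac12(\xi-\xi_r)^2$, by (B.6) and $\chi''\ge1$. If $\xi_r>\xi$, both the integral and this square are $O(\omega)$. The second integral is treated in the same way. Hence
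$$N_{\xi,\eta}(p,q)\ge\frac{(\xi_r+\eta_r)^2}{4i}+\frac{(\xi+\eta-\xi_r-\eta_r)^2}{4}-O(\omega).$$
The inequality $u^2/i+v^2\ge(u+v)^2/(i+1)$ yields (B.11).

At $E=I$, (B.10) and (B.11) give, for every $s$,
$$V\le\frac{\pi}{12\sqrt3}-\frac1{32\sqrt3\,(j+1)}+O(\omega).$$
Since $g_s^j(I)=\varepsilon^{1/4+V}$ and $32\sqrt3<56$, the first assertion follows.

*Step 4: the lower bound on $C_j$.* Let $\nu=\lfloor j/2\rfloor\ge3$ and $\delta=1/(4\nu)$. Consider $\xi,\eta\in\delta\mathbb Z$ with $\xi,\eta\le\frac14$ and $\xi+\eta=i\delta\ge0$, and put
$$E_{\xi,\eta}=(\varepsilon^{-\xi},\varepsilon^{-\eta},1).$$
Let $R_{\xi,\eta}$ be the set of points $(p,q)$ of the strip for which $g^i_s(E_{\xi,\eta})=O(\varepsilon^V)$ as $\varepsilon\to0$. This set is convex, because $g^i$ is log-convex in $s$. It is also stable under adding $(t,t)$ with $t\ge0$.

We prove by induction on $i$ that $R_{\xi,\eta}$ contains every point of the strip that satisfies
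$$p\ge\xi,\qquad q\ge\eta,\qquad N_{\xi,\eta}(p,q)\ge3i\delta^2. \tag{B.12}$$
For $i=0$, the function $N_{\xi,\eta}$ vanishes on the line $V=V_0$. The last condition then says $V\le V_0$, and (B.7) applies.

Let $i\ge1$. First take a point of (B.12) with $q=\eta$, so that $V=s-\eta$. By (B.8) and $\chi''\le5$,
$$N_{\xi,\eta-\delta}(p,q)\ge3(i-1)\delta^2 .$$
The point thus lies in $R_{\xi,\eta-\delta}$. Split $E_{\xi,\eta}$ into $E_{\xi,\eta-\delta}$ and a remainder $(0,y',0)$ with $y'\le\varepsilon^{-\eta}$. This gives
$$g_s^i(E_{\xi,\eta})\le g_s^{i-1}(E_{\xi,\eta-\delta})+\varepsilon^{s-\eta}=O(\varepsilon^V).$$
Points of (B.12) with $p=\xi$ are handled symmetrically.

Next, $N_{\xi,\eta}(\xi,\eta)\le2\chi(\frac14)<0$, whereas both values in (B.9) are at least $i\delta/3\ge3i\delta^2$. So the line $N_{\xi,\eta}=3i\delta^2$ meets each of the two edges of the quadrant $\{p\ge\xi,\ q\ge\eta\}$ inside the strip. By convexity, the segment between the two meeting points lies in $R_{\xi,\eta}$.

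Every point of (B.12) is obtained by adding some $(t,t)$, with $t\ge0$, to a point of this segment or to one of the edge points already treated. This completes the induction.

Finally, take $\xi=\eta=\frac14$, $i=2\nu$, $s=\frac12$ and
$$V=\frac{\pi}{12\sqrt3}-\frac{\sqrt3}{16\nu}.$$
Then $p=q=\frac12-V\ge\frac14$, and (B.10) gives $N_{1/4,1/4}(p,q)=3/(8\nu)=3i\delta^2$. So (B.12) holds. Since $I=\varepsilon^{1/4}E_{1/4,1/4}$ and $j\ge2\nu$, we obtain
$$g^j_{1/2}(I)=O(\varepsilon^{1/4+V}).$$
For $j\ge6$ we have $\sqrt3/(16\nu)\le1/(3j)$, which proves the second assertion.

Comparing the first assertion at $j$ with the second at $j'=19(j+1)$ gives $C_j<C_{j'}\le C_\infty$ for all sufficiently small $\varepsilon$. $\square$
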